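\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Discrete Resonances and Universal Tails of Nuclear Spin Decays\\ at Large Coordination Number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Free induction decays and solid echoes in nuclear spin solids are observed to end in the same damped oscillation. This has been attributed to many-body counterparts of Pollicott-Ruelle resonances, whose existence has remained a conjecture. We construct the resonance spectrum for an isolated lattice of spins 1/2 in the limit of infinite coordination number. It is discrete and has a gap for all anisotropic, axially symmetric couplings with a flip-flop term, including the dipolar ratio. The transverse response to every pulse sequence has an expansion in this one spectrum, accurate to any exponential order. Apart from isolated delay times, all solid echoes have the same asymptotic decay rate and beat frequencies. For almost every anisotropy we also prove that the free induction decay contains at least one resonance. No heat bath, separation of timescales, or hypothesis of chaos enters the proof.
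\end{abstract}

\maketitle

Exponential relaxation is easy to explain when a slow variable is coupled to a fast environment. It is much harder to explain in a closed system that has only one timescale. For classical hyperbolic dynamics the explanation is provided by Pollicott-Ruelle resonances \cite{pollicott,ruelle}, which are complex decay constants shared by all smooth initial distributions. Fine conjectured that lattices of spins 1/2 have such resonances too \cite{fine04,fine05}. Morgan, Fine, and Saam \cite{morgan} tested this idea by nuclear magnetic resonance (NMR) in hyperpolarized xenon. The free induction decay (FID) and several solid echoes all approached
\begin{equation}
F(t)\simeq F_0\,e^{-\gamma t}\cos(\omega t+\phi)
\label{tail}
\end{equation}
with the same $\gamma$ and $\omega$. They left open whether the many-spin density matrix has the corresponding eigenmodes.

Later experiments found the same behavior in other lattices \cite{sorte} and resolved a second mode in CaF$_2$ \cite{meier}. Hybrid simulations \cite{starkov} and dynamical mean-field methods for spins \cite{grasser21,grasser24,grasser26} now reproduce measured FIDs, but do not establish their asymptotic form. Many-body resonances have been extracted from truncated or weakly damped evolution operators \cite{prosen,mori,znidaric,jacoby}, and numerically in the Sachdev-Ye-Kitaev model \cite{dodelson}. Their existence cannot be taken for granted: in one dimension, rare polarized regions have been argued to close the resonance gap \cite{mcculloch25,mcculloch26}. To our knowledge, no published work proves a resonance expansion for the interacting Hamiltonian of solid-state NMR at any coordination number. Here we give such a proof for infinite coordination number, the limit on which the mean-field methods are based.

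We consider $N_s$ spins 1/2 on a graph in which each site has $Z$ neighbors and two distinct sites have at most two common neighbors. Periodic hypercubic lattices of dimension $Z/2$ are examples. In the rotating frame the Hamiltonian is
\begin{equation}
\mathcal H=\frac{2}{\sqrt Z}\sum_{\langle kn\rangle}s_{kn}
\left[B(I_k^xI_n^x+I_k^yI_n^y)+AI_k^zI_n^z\right],
\label{ham}
\end{equation}
with arbitrary signs $s_{kn}=\pm1$. The truncated dipolar interaction has $A=-2B$, and the second moment of the line is $T_2^{-2}=(A-B)^2$. We assume only that $B\ne0$ and $A\ne B$. In the excluded cases the limiting FID is Gaussian or constant.

We work to first order in the initial polarization. A finite sequence of hard pulses and delays then prepares a density matrix proportional to $1+\epsilon X$, and the signal is
\begin{equation}
F_X(t)=\langle X,e^{iLt}M\rangle .
\label{signal}
\end{equation}
Here $M=2\sum_kI_k^x$, $L=[\mathcal H,\,\cdot\,]$, and $\langle X,Y\rangle={\rm Tr}(X^\dagger Y)/(N_s2^{N_s})$. The FID has $X=M$. The solid echo with delay $\tau$ has $X_\tau=Pe^{-iL\tau}M$, where $P$ is a $90^\circ$ rotation about $x$. We call an operator \emph{transverse} if it transforms like $M$ under $180^\circ$ rotations about the three axes. Only the transverse part of $X$ contributes to Eq.~(\ref{signal}).

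Every such signal converges as $Z\to\infty$, uniformly in $N_s$ and on bounded time intervals. The following four statements about the limit are proved in the Supporting Material.

(i) There is a set $\Lambda$ of complex numbers, the resonances, that depends only on $A$ and $B$. It is symmetric under complex conjugation, lies in ${\rm Re}\,\lambda\le-\gamma_0<0$, and has finitely many points in each half-plane ${\rm Re}\,\lambda\ge-\Gamma$. For every pulse sequence and every $\Gamma>0$,
\begin{equation}
F_X(t)=\sum_{\lambda\in\Lambda,\ {\rm Re}\lambda\ge-\Gamma}p_\lambda(t;X)\,e^{\lambda t}+O(e^{-\Gamma t}).
\label{expansion}
\end{equation}
The $p_\lambda$ are polynomials in $t$, and are constants if $\lambda$ is nondegenerate. The same expansion holds for every transverse $n$-spin component of the density matrix. A nondegenerate resonance contributes $c_\lambda(X)\varrho_\lambda e^{\lambda t}$ to the density matrix, with a mode $\varrho_\lambda$ that is independent of the preparation.

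(ii) A resonance that appears in the FID or in one solid echo appears in all solid echoes, except at a discrete set of delays. A nondegenerate resonance that is absent from the FID is absent from the signal of every pulse sequence.

(iii) The FID contains at least one resonance for all $A/B$ outside a set of zero logarithmic capacity, and hence for almost all $A/B$.

(iv) Let $N$ count the spins in a product of spin operators. As $\kappa\downarrow0$, the transverse eigenvalues of the damped generator $iL-\kappa N$ converge to $\Lambda$, with multiplicities, in every bounded region.

Statements (i) and (ii) establish the independence of delay time reported in Ref.~\cite{morgan}. Take the slowest resonances that appear in any solid echo. Their common real part $-\gamma$ and their imaginary parts then govern all echoes outside a discrete set of delays. If they form a single nondegenerate pair $-\gamma\pm i\omega$, the FID and these echoes obey Eq.~(\ref{tail}) with an error $O(e^{-(\gamma+\delta)t})$ for some $\delta>0$. The higher terms of Eq.~(\ref{expansion}) have the form of the second mode seen in Ref.~\cite{meier}. Since the limiting problem has no scale besides the couplings, each dipolar resonance is a pure number times $1/T_2$. Statement (iv) gives a convergent procedure for calculating these numbers.

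The mechanism is the growth of spin correlations. At large $Z$, the products of spin operators generated from $M$ occupy trees. The Liouvillian splits as $L=L_++L_-$, where $L_+$ adds a leaf and $L_-$ removes one. The operator $i(L_--L_+)$ is the rate of change of the size $N$, and $2[L_-,L_+]$ is its acceleration. A two-spin calculation shows that the acceleration is nonnegative. After slowing the growth at highly branched vertices, we obtain a modified velocity $Q$ with
\begin{equation}
K\equiv i[L,Q]\ge cN,\qquad c>0,
\label{mourre}
\end{equation}
on transverse operators. A similarity transformation then converts this growth into damping:
\begin{equation}
G_\theta=e^{\theta Q}\,iL\,e^{-\theta Q}=iL-\theta K+O(\theta^2N).
\label{deform}
\end{equation}
The damping increases with size, and there are only finitely many trees of each size. The spectrum of $G_\theta$ is therefore discrete. It does not depend on $\theta$, and it is the set $\Lambda$.

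Several ingredients are known. Trees were used for the moments of spin correlation functions in high dimensions by Zobov \cite{zobov}. Exponential operator growth, and the interpretation of its rate as a momentum, come from work on quantum chaos \cite{parker,susskind}. Positive commutators and complex deformations are standard in scattering theory \cite{mourre,aguilar}, and have been applied to Liouvillians of systems weakly coupled to a bath \cite{jaksic}. Related constructions define classical resonances and recover them from weak noise \cite{faure,dyatlov}. The steps specific to the present problem are the bound (\ref{mourre}) and the control of Eq.~(\ref{deform}) to all orders in $\theta$, for operators summed over the whole lattice.

The result has definite limits. The limit $Z\to\infty$ is taken before $t\to\infty$. A lattice with sufficiently large $Z$ follows the limiting signal over any prescribed number of decades, but we prove nothing about three-dimensional xenon at arbitrarily late times. We also do not calculate the resonances. In particular, we have not shown that the slowest ones at $A=-2B$ form a single pair with $\omega\ne0$, or that this ratio lies outside the exceptional set in (iii). If it lay inside, the limiting FID would decay faster than every exponential. Statements (i), (ii), and (iv) hold at the dipolar ratio without exception.

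We have shown that, at infinite coordination number, transverse spin relaxation under a time-independent Hamiltonian is organized by one discrete set of decay constants. The preparation determines only the amplitudes of the modes. This supplies, in that limit, the framework of eigenmodes proposed in Refs.~\cite{fine04,fine05,morgan}. Whether an isolated slowest mode survives in three dimensions remains open.

\bigskip
\noindent{\bf SUPPORTING MATERIAL}
\medskip

\noindent{\bf Tree operators and the large-$Z$ limit}
\medskip

Put $(J_x,J_y,J_z)=(B,B,A)$, $J=\sum_\alpha|J_\alpha|$, and $\sigma^\alpha=2I^\alpha$. Positive constants $c,C$ may depend on $A,B$ and may change from line to line. Identify $\sigma^\alpha$ with the basis vector $e_\alpha\in\mathbb C^3$, and define spin-1 matrices by
\[
T^\alpha\sigma^\beta=\tfrac12[\sigma^\alpha,\sigma^\beta]=i\sum_\nu\epsilon_{\alpha\beta\nu}\sigma^\nu .
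\]
Consider the commutator of $\frac12\sigma_k^\alpha\sigma_n^\alpha$ with a product of Pauli matrices. If only $k$ is occupied, it applies $T^\alpha$ at $k$ and creates $\sigma_n^\alpha$. If both sites are occupied, it applies $T^\alpha$ at one and removes $\sigma^\alpha$ from the other.

A \emph{tree operator} $\psi$ assigns to each finite tree $\mathsf t$ a tensor $\psi(\mathsf t)$, with one $\mathbb C^3$ index per vertex, consistently under isomorphisms. These form a Hilbert space $\mathcal E$ with
\[
\|\psi\|^2=\sum_{\mathsf t}\frac{|\psi(\mathsf t)|^2}{|{\rm Aut}\,\mathsf t|},
\]
where the sum runs over isomorphism classes. The operator $N$ counts vertices. Each of its eigenspaces has finite dimension. We write $\mathcal E_x$ for the transverse subspace and call $\psi$ \emph{finite} if it involves finitely many sizes. The vector $M$ is a single vertex carrying $e_x$.

A leaf is a vertex of degree one. Define
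\[
(L_+\psi)(\mathsf t)=\sum_{w}\sum_\alpha J_\alpha T_v^\alpha\,\psi(\mathsf t\setminus w)\otimes e_\alpha ,
\]
where $w$ runs over leaves, $v$ is the neighbor of $w$, and $e_\alpha$ sits at $w$. Set $L_-=L_+^\dagger$. From now on $L=L_++L_-$, and the lattice Liouvillian is written $L_Z$.

We also use the analogous space $\mathcal R$ of rooted trees. A rooted tree consists of a root and an unordered collection of rooted branches. Thus $\mathcal R$ is $\mathbb C^3$ tensored with the bosonic Fock space over $\mathcal R$. Let $b^\dagger(f)$ attach a branch in the state $f$, let $d$ be the degree of the root, and put
\[
a^\dagger=\sum_\alpha J_\alpha T^\alpha b^\dagger(e_\alpha),
\]
with $T^\alpha$ acting at the root. The usual bosonic bound gives $\|a^\dagger(d+1)^{-1/2}\|\le J$.

The map $(\iota\psi)(\mathsf t,r)=\psi(\mathsf t)$ marks a root $r$ in all possible ways. Its adjoint sums over roots. Hence
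\[
\iota^\dagger f(d)\iota=\sum_vf(d_v),\qquad L_+=\iota^\dagger a^\dagger\iota ,
\]
where $d_v$ is the degree of $v$. Since $\sum_v(d_v+1)<3N$, the operator $O=L_+$ satisfies
\begin{equation}
|\langle\varphi,O\psi\rangle|\le C\|N^{1/2}\varphi\|\,\|N^{1/2}\psi\|.
\label{form}
\end{equation}

Write $\|\psi\|_\mu=\|e^{\mu N}\psi\|$ for $0<\mu\le1$, and call $\psi$ \emph{admissible} if one such norm is finite. An operator that changes $N$ by $\pm1$ and obeys Eq.~(\ref{form}) satisfies $\|O\psi\|_{\mu-\delta}\le C\delta^{-1}\|\psi\|_\mu$. Iteration gives
\begin{equation}
\|O^k\psi\|_{\mu/2}\le(Ck/\mu)^k\|\psi\|_\mu .
\label{powers}
\end{equation}
So $e^{\theta O}\psi$ converges in $\|\cdot\|_{\mu/2}$ for $|\theta|<c\mu$. By Nelson's analytic vector theorem \cite{reed}, $L$ is essentially self-adjoint on finite vectors. Its truncations $L_m$ to $N\le m$ therefore generate groups that converge strongly to $e^{iLt}$.

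For $\varphi=e^{\mu(t)N}e^{iL_mt}\psi$, Eq.~(\ref{form}) gives
\[
\frac{d}{dt}\|\varphi\|^2\le(2\dot\mu+C\sinh\mu)\langle\varphi,N\varphi\rangle .
\]
The same argument applies backward in time. It follows that
\begin{equation}
\|e^{iLt}\psi\|_{\mu(t)}\le\|\psi\|_\mu,\qquad\mu(t)=\mu e^{-C|t|},
\label{tails}
\end{equation}
and likewise for each $L_m$. A pulse rotates every index and commutes with $N$. Thus every pulse sequence prepares an admissible vector.

To connect with the lattice, let $\psi$ have size $n$ and define
\[
\Phi\psi=Z^{-(n-1)/2}\sum_\Omega s(\Omega)\,\psi(\Omega)\cdot\sigma_\Omega .
\]
The sum runs over sets $\Omega$ of sites that induce a tree. The factor $s(\Omega)$ is the product of the bond signs, and $\psi(\Omega)$ is contracted with the Pauli matrices on $\Omega$. In the following counts the constants may depend on $\psi$, but not on $N_s$.

When a tree is embedded vertex by vertex, each step after the first has $Z-O(1)$ choices, because common neighbors are bounded in number. So $\mathsf t$ has $N_sZ^{n-1}[1+O(1/Z)]/|{\rm Aut}\,\mathsf t|$ copies, and $\Phi$ is asymptotically isometric.

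On sets that induce trees, the terms of $L_Z\Phi\psi$ agree with those of $\Phi L\psi$ up to factors $1+O(1/Z)$. Any other set arises by adding a site with at least two neighbors in the tree, or by deleting a vertex of degree at least two. There are $O(N_sZ^{n-1})$ such sets. Each receives $O(1)$ terms of magnitude $O(Z^{-n/2})$, since a deleted vertex must be a common neighbor of two remaining ones. Therefore
\[
\|L_Z\Phi\psi-\Phi L\psi\|=O(Z^{-1/2}).
\]
For finite $\psi$ and large $m$, Duhamel's formula and Eq.~(\ref{tails}) now give
\[
\limsup_{Z\to\infty}\|e^{iL_Zt}\Phi\psi-\Phi e^{iL_mt}\psi\|
\le C|t|\,m\,e^{-\mu(t)m}\|\psi\|_\mu .
\]
The right side vanishes as $m\to\infty$. Pulses commute with $\Phi$, and all steps of a sequence are unitary. Applying this estimate to each delay, with a finite approximation of the current vector, proves the convergence of every signal to Eq.~(\ref{signal}) evaluated in $\mathcal E$.

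\bigskip
\noindent{\bf The positive commutator}
\medskip

Fix $R\ge4$, to be chosen large, and set
\[
\chi(d)=\begin{cases}1,&d\le2,\\ R/(R+d-2),&d\ge2,\end{cases}
\qquad\eta=1-\chi .
\]
Define
\[
L_\chi=\iota^\dagger a^\dagger\chi(d)\iota,\qquad Q=i(L_\chi^\dagger-L_\chi).
\]
Then $K=i[L,Q]=[L,L_\chi]+{\rm h.c.}$ All these operators preserve $\mathcal E_x$, and $Q$ obeys Eqs.~(\ref{form}) and (\ref{powers}). We prove that $K\ge cN$ on $\mathcal E_x$.

The bosonic commutation relations give
\[
[a,a^\dagger]=D+\sum_wV_w,\qquad D=\sum_\alpha J_\alpha^2(T^\alpha)^2\ge B^2 .
\]
The sum is over leaves attached to the root. With the root index written first,
\[
V|\alpha\beta\rangle=J_\alpha J_\beta|\beta\alpha\rangle
-\delta_{\alpha\beta}J_\alpha\sum_\nu J_\nu|\nu\nu\rangle .
\]
Let $D_w$ be $D$ acting on the leaf. On the span of $|xx\rangle,|yy\rangle,|zz\rangle$, the matrix of $D_w+V$ is $(\sum_\nu J_\nu^2)\delta_{\alpha\beta}-J_\alpha J_\beta$. On the span of $|\alpha\beta\rangle,|\beta\alpha\rangle$, with $\alpha,\beta,\nu$ distinct, it is
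\[
J_\nu^2+\begin{pmatrix}J_\alpha^2&J_\alpha J_\beta\\J_\alpha J_\beta&J_\beta^2\end{pmatrix}.
\]
Both matrices are nonnegative, so
\begin{equation}
D_w+V\ge0 .
\label{pair}
\end{equation}

We next compute $K$. On trees with at least two vertices, adding a leaf at one vertex commutes with removing a leaf at another. Hence
\[
[L_-,L_\chi]=\iota^\dagger\left[\chi(d)aa^\dagger-\chi(d-1)a^\dagger a\right]\iota .
\]
Two additions fail to commute only if they occur at the same vertex, or if the second occurs at the new leaf. Hence
\[
[L_+,L_\chi]=\iota^\dagger\left\{a^{\dagger2}[\chi(d)-\chi(d+1)]-a_2^\dagger\eta(d)\right\}\iota ,
\]
where $a_2^\dagger=\sum_\alpha J_\alpha T^\alpha b^\dagger(a^\dagger e_\alpha)$ attaches a two-vertex branch. For sizes $n\ge2$ we can thus write $K=2K_0+\iota^\dagger K_1\iota$, with
\begin{align*}
K_0&=\sum_v\chi(d_v)\Big(D_v+\sum_{w}V_{vw}\Big),\\
K_1&=-2[\chi(d-1)-\chi(d)]a^\dagger a\\
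&\quad+\left\{a^{\dagger2}[\chi(d)-\chi(d+1)]-a_2^\dagger\eta(d)+{\rm h.c.}\right\}.
\end{align*}
Here $w$ runs over the leaves attached to $v$.

The operator $K_1$ involves only roots with $d\ge2$. The sizes $n=1$ and $n=2$ therefore form separate blocks of $K$. Each contains one transverse vector, on which $K$ equals
\begin{equation}
2(A-B)^2\quad\text{and}\quad4B^2+2(A+B)^2,
\label{small}
\end{equation}
respectively. The first value follows from $K=2L_-L_+$ on $M$. Both are positive.

For $n\ge3$, let $\sum'$ run over the $n'$ vertices that are not leaves, and let $m_v$ be the number of leaves attached to $v$. Equation (\ref{pair}) implies $D_w+\chi(d_v)V_{vw}\ge\eta(d_v)B^2$. Thus
\[
K_0\ge B^2{\sum_v}'g_v,\qquad g_v=\chi(d_v)+m_v\eta(d_v).
\]
The vertices that are not leaves form a tree, so $\sum'(d_v-m_v)=2(n'-1)$. We have $g_v\ge1$ if $m_v\ge1$, and $g_v\ge1-d_v/R$ if $m_v=0$. It follows that
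\[
{\sum}'g_v\ge n'/2,\qquad{\sum}'g_v\ge{\sum}'d_v\eta(d_v)-2n' .
\]
Combining these inequalities gives
\[
K_0\ge\frac{B^2}{7}{\sum_v}'h(d_v),\qquad h(d)=1+d\,\eta(d).
\]
For $d\ge2$,
\[
h(d)\ge\frac{R+d^2}{2(R+d)}\ge\frac{d}{2R}.
\]

It remains to bound $K_1$. We have $0\le\chi(d)-\chi(d+1)\le2/(R+d)$ and $\eta(d)\le d/(R+d)$. Also $\|a_2^\dagger(d+1)^{-1/2}\|\le J^2$. The Cauchy-Schwarz inequality between sectors of different $d$ then gives, on $d\ge2$,
\[
\pm K_1\le C_0J^2\frac{d^{3/2}}{R+d}\le2C_0J^2R^{-1/4}h(d).
\]
The constant $C_0$ is numerical, and the last step uses $R+d^2\ge R^{1/4}d^{3/2}$. Choose $R$ so that $2C_0J^2R^{-1/4}\le B^2/7$. Since $\sum'd_v\ge n-1$, we obtain
\[
K\ge\frac{B^2}{14R}(N-1)
\]
on sizes $n\ge3$. Together with Eq.~(\ref{small}), this proves Eq.~(\ref{mourre}). At $A=B$ only the block $n=1$ fails, so $K\ge cN-C$ there.

\bigskip
\noindent{\bf Deformation of the Liouvillian}
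\medskip

We show that for $O=L$ and $O=N$ the series
\[
O_\theta=\sum_{k\ge0}\frac{\theta^k}{k!}\,{\rm ad}_Q^k(O)
\]
converges, for small $|\theta|$, in the norm of forms defined by Eq.~(\ref{form}). In this section exponentials denote formal power series acting on finite vectors. We call a series \emph{convergent} if its coefficients are bounded by a geometric sequence.

On $\mathcal R$, let
\[
q=i[\chi(d)a-a^\dagger\chi(d)].
\]
Let $q_b$ be the same operator with $\chi(d+1)$ in place of $\chi(d)$. It acts at the top vertex of a branch, which has one additional neighbor. Both operators are bounded because $\chi(d)\sqrt{d+1}$ is bounded. This is the reason for introducing $\chi$.

Define $Q_b$ and $Q_0$ recursively: $Q_b=q_b+Q_0$, and $Q_0$ is the sum of $Q_b$ over the branches of the root. Induction on size gives $\pm Q_b\le\|q_b\|N$. By Eq.~(\ref{powers}), the series $e^{\theta Q_b}e_\alpha$ is convergent.

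Each move in $Q$ occurs within a branch, occurs at the root, or creates the vertex that is marked as the root. Hence
\begin{align*}
\iota Q&=(Q_0+q+S)\iota,\\
S\varphi&=-i\sum_\alpha J_\alpha\,e_\alpha\otimes b^\dagger\big(T^\alpha\chi(d)\varphi\big)|0\rangle ,
\end{align*}
where $|0\rangle$ is the Fock vacuum. The operator $S$ is bounded and its range has $d=1$.

For an operator $o$ on $\mathcal R$, write $o(\theta)=e^{\theta Q_0}oe^{-\theta Q_0}$. The operator $Q_0$ commutes with $d$ and with the root matrices $T^\alpha$. Conjugation replaces $b^\dagger(e_\alpha)$ by $b^\dagger(e^{\theta Q_b}e_\alpha)$, and $b(e_\alpha)$ by $b(e^{-\bar\theta Q_b}e_\alpha)$. So $(a+a^\dagger)(\theta)(d+1)^{-1/2}$ is convergent in operator norm. Likewise $q(\theta)$ and $q_b(\theta)$ are convergent in the algebra norm
\[
\|o\|_*=\|o\|+\|(d+1)^{1/2}o\,(d+1)^{-1/2}\| .
\]

The series $W=e^{\theta Q_b}e^{-\theta Q_0}$ solves $W'=Wq_b(\theta)$ with $W(0)=1$, so it is convergent. The series $S(\theta)$ is obtained from $S$ by replacing $T^\alpha\chi(d)\varphi$ with $WT^\alpha\chi(d)\varphi$. Its range has $d=1$, so it is convergent in $\|\cdot\|_*$. Finally,
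\[
U(\theta)=e^{\theta Q_0}e^{-\theta(Q_0+q+S)}
\]
solves $U'=-[q(\theta)+S(\theta)]U$ with $U(0)=1$. It too is convergent in $\|\cdot\|_*$.

The relation for $\iota Q$ and its adjoint give
\[
e^{\theta Q}(\iota^\dagger o\,\iota)e^{-\theta Q}
=\iota^\dagger U(-\bar\theta)^\dagger\,o(\theta)\,U(\theta)\,\iota .
\]
For $o=a+a^\dagger$ or $o=1$, the matrix element between $\varphi$ and $\psi$ is at most
\[
C\|\iota\varphi\|\,\|(d+1)^{1/2}\iota\psi\|\le C\|N^{1/2}\varphi\|\,\|N^{1/2}\psi\| .
\]
The same estimate applies coefficient by coefficient, with a geometric factor. This proves the claim. The argument also works when the couplings in $o$ differ from those in $Q$.

Put $G_\theta=iL_\theta$, restricted to $\mathcal E_x$. Equation (\ref{deform}) now holds in the sense of forms. By Eq.~(\ref{mourre}), there is $\theta_0>0$ such that
\begin{equation}
{\rm Re}\langle\psi,G_\theta\psi\rangle\le-c|\theta|\langle\psi,N\psi\rangle
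\label{coercive}
\end{equation}
for $0<|\theta|<\theta_0$ and $|\arg\theta|<\pi/4$.

\bigskip
\noindent{\bf The resonance expansion}
\medskip

We use the following standard facts about sectorial forms (Ref.~\cite{kato}, Chapters VI, VII, and IX). Suppose a form obeys Eq.~(\ref{form}), its real part is at most $-cN+C$, and $N^{-1}$ is compact. Then it defines an operator with compact resolvent that generates a holomorphic semigroup. The spectrum lies in the closure of the numerical range, and the resolvent is $O(1/|s|)$ outside a sector around the negative axis. The resolvent and semigroup are analytic in any parameter in which the form is analytic.

Let $X,Y\in\mathcal E_x$ have finite norms $\|\cdot\|_\mu$. We claim that for $0<\theta<\min(\theta_0,c\mu)$ and all $t\ge0$,
\begin{equation}
\langle X,e^{iLt}Y\rangle=\langle e^{-\bar\theta Q}X,e^{tG_\theta}e^{\theta Q}Y\rangle .
\label{rep}
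\end{equation}

First fix a bounded time interval and take $\theta$ sufficiently small for that interval. By Eqs.~(\ref{powers}) and (\ref{tails}), $u(t)=e^{\theta Q}e^{iLt}Y$ is continuously differentiable in the form domain. Multiplication of absolutely convergent series gives $\dot u=G_\theta u$ in the sense of forms. Equation (\ref{coercive}) makes the solution unique, so $u(t)=e^{tG_\theta}u(0)$. Pairing with $e^{-\theta Q}X$ proves Eq.~(\ref{rep}) for these $\theta$. The right side is analytic in $\theta$ along the whole stated interval, so the identity extends to that interval. The interval does not depend on $t$, which proves the claim.

Taking the Laplace transform shows that $\langle X,(s-iL)^{-1}Y\rangle$ continues meromorphically from ${\rm Re}\,s>0$ to the whole plane. Its poles are eigenvalues of $G_\theta$.

These eigenvalues do not depend on $\theta$. To see this, decrease $\theta_0$ so that $e^{\pm\theta Q}$ converges on all finite vectors for $|\theta|<\theta_0$. Suppose $\varphi$ is orthogonal to $e^{\theta Q}Y$ for every finite $Y$. Since $Q^kY$ is finite, all derivatives of $\langle\varphi,e^{\theta'Q}Y\rangle$ vanish at $\theta'=\theta$. The function then vanishes at $\theta'=0$, so $\varphi=0$. Thus $e^{\pm\theta Q}$ map the finite vectors to dense sets. The eigenvalues of $G_\theta$ are therefore exactly the poles of the continued matrix elements between finite vectors. Their algebraic multiplicities are the ranks of the residues. Neither description refers to $\theta$.

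We call this spectrum $\Lambda$, and call $\lambda$ nondegenerate if its algebraic multiplicity is one. Equation (\ref{coercive}) and $N\ge1$ give the gap $\gamma_0$. Compactness and confinement to a sector leave finitely many points in each half-plane ${\rm Re}\,\lambda\ge-\Gamma$. The matrices $T^\alpha$ are imaginary, so $iL$, $Q$, and $G_\theta$ are real for real $\theta$. Hence $\Lambda$ is symmetric under conjugation.

Shift the contour in the Laplace inversion formula for $e^{tG_\theta}$ just past ${\rm Re}\,s=-\Gamma$. This gives Eq.~(\ref{expansion}), with $M$ replaced by any finite $Y$, and
\begin{equation}
p_\lambda=\langle e^{-\theta Q}X,e^{t(G_\theta-\lambda)}\Pi_\lambda e^{\theta Q}Y\rangle .
\label{amplitude}
\end{equation}
Here $\Pi_\lambda$ is the spectral projection, on whose finite-dimensional range $G_\theta-\lambda$ is nilpotent. The numbers $\langle X,e^{iLt}Y\rangle=\langle e^{-iLt}X,Y\rangle$ are the many-spin components of the density matrix. If $\Pi_\lambda$ has rank one, Eq.~(\ref{amplitude}) factorizes into a function $c_\lambda(X)$ and a function $\varrho_\lambda(Y)$. This proves (i).

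\bigskip
\noindent{\bf Resonances of the echoes and of the FID}
\medskip

By Eqs.~(\ref{powers}) and (\ref{tails}), near each real $\tau$ the vector $X_\tau$ is real analytic in some norm $\|\cdot\|_\mu$. The coefficients in Eq.~(\ref{amplitude}) are continuous in that norm when $\theta$ is small, and do not depend on $\theta$. They are therefore real analytic in $\tau$. Each vanishes identically or only on a discrete set. Since $X_0=M$, this proves the first part of (ii).

For the second part, note that $(-1)^N$ anticommutes with $L$ and $Q$. For real $\theta$, the operator $G_\theta$ is thus symmetric with respect to the bilinear form
\[
(\varphi,\psi)=\langle\bar\varphi,(-1)^N\psi\rangle .
\]
If $\lambda$ is nondegenerate with eigenvector $\xi$, then $(\xi,\xi)\ne0$ and $\Pi_\lambda=\xi\,(\xi,\cdot)/(\xi,\xi)$. Put $M_\theta=e^{\theta Q}M$. Since $e^{-\theta Q}M=-(-1)^NM_\theta$, the FID amplitude is
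\[
p_\lambda(M)=-\frac{(\xi,M_\theta)^2}{(\xi,\xi)} .
\]
If it vanishes, then $\Pi_\lambda M_\theta=0$, and $p_\lambda(X)=0$ for every $X$. This completes (ii).

To prove (iii), take $B=1$ by rescaling time, using that the FID is even in $t$. Write the FID as $F(t;\zeta)$, where $\zeta=A/B$. Fix any real $\zeta_0$, including $\zeta_0=1$, and construct $Q$ at $\zeta_0$. Keep this $Q$ while varying $\zeta$ in $L$.

The change in $L_\theta$ is bounded as a form by $C|\zeta-\zeta_0|N$. For real $\zeta$ near $\zeta_0$, the operator $L$ is symmetric and $K\ge cN-C$. The proof of Eq.~(\ref{rep}) therefore still applies, with an added constant on the right of Eq.~(\ref{coercive}). Now fix $\theta>0$. The real part of $G_\theta$ remains at most $-cN+C$ for complex $\zeta$ in a small disk about $\zeta_0$. So $F(t;\zeta)$ extends analytically to that disk, with $|F|\le Ce^{Ct}$. The extensions agree on the real axis. They combine into one function on a connected neighborhood of it.

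The functions
\[
u_m(\zeta)=\frac1m\log\max_{m\le t\le m+1}|F(t;\zeta)|
\]
are subharmonic and locally uniformly bounded above. Let $u=\limsup_m u_m$. We use two results of potential theory (Ref.~\cite{ransford}, Sections 3.4 and 3.5). First, the upper semicontinuous regularization $u^*$ of such a limit is subharmonic and equals $u$ outside a set of zero capacity. Second, a subharmonic function on a connected domain is either identically $-\infty$ or finite outside a set of zero capacity.

At $\zeta=1$ the magnetization is conserved, so $u^*(1)\ge u(1)=0$. Thus $u>-\infty$ outside a set of zero capacity. For the remaining real $\zeta\ne1$, the FID does not decay faster than every exponential. Some $p_\lambda(t;M)$ in Eq.~(\ref{expansion}) is then nonzero, which proves (iii).

\bigskip
\noindent{\bf Weak damping}
\medskip

For $\kappa>0$, the form $iL-\kappa N$ is sectorial with compact resolvent. The damping only improves Eq.~(\ref{tails}) for $t\ge0$. Moreover, $N_\theta=N+O(\theta N)$ has positive real part for small $\theta$. The proof of Eq.~(\ref{rep}) therefore applies with $iL-\kappa N$ on the left and $G_\theta-\kappa N_\theta$ on the right.

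By the density argument above, these two operators have the same eigenvalues and multiplicities. At fixed $\theta>0$, the perturbation $\kappa N_\theta$ tends to zero in the norm of Eq.~(\ref{form}), while Eq.~(\ref{coercive}) persists. The resolvents thus converge in norm to that of $G_\theta$. Their spectral projections converge on every bounded contour that avoids $\Lambda$. This proves (iv).

\end{document}
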